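# Mean-field approximations determine the lifetime of SIS epidemics with heterogeneous interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An SIS epidemic on a finite network eventually dies out, but above threshold it can first persist for a time exponential in the number $N$ of agents. Finite-horizon guarantees for mean-field approximations say nothing about this time scale. This paper determines the exponent on general undirected networks of large degree.

There are three results. Let $R_0$ be the spectral radius of the matrix of infection rates, and let $I(\lambda)=\log\lambda-1+1/\lambda$ be the exponent of a homogeneously mixing population. First, on every undirected network with $R_0>1$, the mean lifetime is at most $e^{NI(R_0)}$, up to a factor logarithmic in $N$. Second, suppose that individual contacts are weak, total rates are bounded, the mean-field endemic state is bounded below, and the spectral gap is not exponentially small in the degree. Then the lifetime is $e^{V+o(N)}$, where $V$ is the least action needed to steer the $N$-intertwined mean-field equations to zero. The condition on the gap is optimal. Third, within this class the homogeneous exponent is attained exactly when the network is asymptotically regular. In particular, with infection rate $\lambda/d$ and $\lambda>1$, the lifetime is $e^{N(I(\lambda)+o(1))}$ on the $d$-dimensional hypercube and on every connected $d$-regular graph with $d\gg\log N$.

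## 1. Introduction

We study how long an infection persists in a large network of interacting agents. The model is the Susceptible-Infected-Susceptible (SIS) process, also called the contact process. It has $2^N$ states, so it is usually replaced by a *mean-field approximation* (MFA). The classical MFA (CMFA) treats the population as homogeneously mixing. The $N$-intertwined MFA (NIMFA) keeps one equation for each agent [13, 20]. Sridhar and Kar [19] showed that, over bounded time intervals, the CMFA is accurate when the network is a nearly perfect expander, and the NIMFA is accurate when individual interactions are weak. They named metastability as a direction for further work.

On long time scales the process and its MFAs behave differently. Above threshold the differential equations converge to an endemic state, whereas the process is eventually extinguished by a rare fluctuation. The time this takes is the basic measure of how persistent the infection is. Two questions arise. (1) Do the mean-field equations of a network determine the exponential rate of this lifetime? (2) When is the homogeneous prediction correct, and in which direction does it err otherwise?

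For (1), Hindes and Schwartz [9, 10] used a formal WKB expansion to predict that the exponent is an action associated with the mean-field equations. Freidlin–Wentzell theory [7] can justify such predictions when there is a fixed number of large groups of exchangeable agents. In a general network no two agents are exchangeable, and each coordinate takes only the values 0 and 1. For (2), Clancy [3] showed that heterogeneity shortens the lifetime in certain models with finitely many types. To our knowledge, neither question has been answered for general networks.

### 1.1. Contributions

*The CMFA bounds the lifetime on every network.* We show that the exponent never exceeds that of a homogeneous population with the same reproduction number, and that irregularity lowers it by a definite amount. The bound is non-asymptotic and assumes only that contacts are symmetric. See Theorem 4.3.

*The NIMFA gives the exact exponent.* Our main result identifies the logarithm of the lifetime with the NIMFA action, up to $o(N)$. The network need not be random, have any symmetry, converge to a limit, or be an expander. The difficulty is that an approximation error of $o(N)$ per unit time is useless over exponentially long times. We use a maximum principle for a relative entropy functional, in which errors do not accumulate. See Theorem 4.4.

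*Choosing the right approximation.* Among the networks of Theorem 4.4, the CMFA gives the correct exponent if and only if the network is asymptotically regular. A hypercube, a ring with long-range contacts and a complete graph therefore have the same exponent, although their geometries are very different. See Theorem 5.1 and Corollary 5.2.

### 1.2. Further related work

Further finite-horizon bounds for the NIMFA are due to Horváth and Keliger [11] and Keliger and Ráth [12]. Ganesh, Massoulié and Towsley [8] proved that the lifetime is logarithmic when $R_0$ is bounded below 1, and exponential under an isoperimetric condition. Cator and Don [2] obtained explicit exponential lower bounds on random graphs. These lower bounds compare the number of infected agents with a birth–death chain, which loses information when the network has bottlenecks. Mountford, Mourrat, Valesin and Yao [15] and Schapira and Valesin [17] proved long survival on general connected graphs when the rate per edge exceeds the critical rate of $\mathbb Z$. They do not identify the exponent, and in our regime the rate per edge tends to zero.

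Our proofs use two substantial published results: a conditional correlation inequality of van den Berg, Häggström and Kahn [1], and a finite-dimensional large deviation upper bound of Dupuis, Ellis and Weiss [5]. The use of Hamilton–Jacobi comparison arguments for large deviations is developed by Feng and Kurtz [6]. The idea that optimality at a contact point forces concentration appears in Mourrat's work on spin glasses [16].

### 1.3. Organization

Section 2 fixes notation, and Section 3 defines the process and the action. Section 4 states the two main theorems. Section 5 compares the two MFAs. Section 6 proves the theorems from five lemmas, which are established in Sections 7 and 8 and Appendix A.

## 2. Notation

Let $[N]=\{1,\dots,N\}$. We write $\mathbf 0$ and $\mathbf 1$ for constant vectors, $\|\cdot\|$ for the Euclidean norm, and $\bar x=N^{-1}\sum_i x_i$. Inequalities between vectors and the minimum $x\wedge y$ are taken coordinatewise. For $\xi\in\{0,1\}^N$, let $|\xi|=\sum_i\xi_i$. The relative entropy of a probability measure $\nu$ with respect to a measure $\mu$ is $D(\nu\|\mu)=\sum_\xi\nu(\xi)\log(\nu(\xi)/\mu(\xi))$. It is non-negative if $\mu$ has mass at most one.

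## 3. The SIS process and its MFAs

A *network* is a symmetric non-negative $N\times N$ matrix $A=[a_{ij}]$ with zero diagonal. Its row sums are $r_i$, and its spectral radius is $R_0$. Note that $\bar r\le R_0$.

The SIS process $Y(t)$ takes values in $\{0,1\}^N$. An infected agent recovers at rate 1, and a susceptible agent $i$ becomes infected at rate $(AY)_i$. The *lifetime* is $\tau=\inf\{t:Y(t)=\mathbf 0\}$. Unless stated otherwise, $Y(0)=\mathbf 1$. We use the graphical construction of the process and its monotonicity in the initial state [14].

The NIMFA is the cooperative system
$$\dot y_i=(1-y_i)(Ay)_i-y_i,\qquad i\in[N].\tag{3.1}$$
To measure the cost of departing from it, define
$$H(x,q)=\sum_{i}\Big[(1-e^{-q_i})(1-x_i)(Ax)_i-(e^{q_i}-1)x_i\Big],\qquad x\in[0,1]^N,\ q\in\mathbb R^N.$$
This function is concave in $q$. The generator $\mathcal L$ of the process satisfies
$$\mathcal L e^{-\langle q,\xi\rangle}=-H(\xi,q)\,e^{-\langle q,\xi\rangle}.\tag{3.2}$$
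The associated Lagrangian is $L(x,\dot x)=\sup_{q\in\mathbb R^N}\{H(x,q)-\langle q,\dot x\rangle\}$. It is non-negative and vanishes along solutions of (3.1).

**Definition 3.1.** The *NIMFA action* of $A$ is
$$V(A)=\inf\int_0^T L(x(t),\dot x(t))\,dt,$$
where the infimum is over all $T>0$ and all absolutely continuous paths in $[0,1]^N$ from $\mathbf 1$ to $\mathbf 0$.

The CMFA with reproduction number $\lambda>1$ is $\dot x=\lambda x(1-x)-x$. Its action per agent is
$$I(\lambda)=\log\lambda-1+\frac1\lambda=f\Big(1-\frac1\lambda\Big),\qquad\text{where } f(w)=-\log(1-w)-w.$$

Our exact results concern networks on which the infection is endemic throughout.

**Assumption 3.2.** For a constant $K\ge2$, all row sums are at most $K$, and (3.1) has an equilibrium $y^*\in[1/K,1)^N$.

At an index where $y^*$ is largest, $1/(1-y_i^*)=(Ay^*)_i/y_i^*\le r_i$. Writing $a_{\max}=\max_{i,j} a_{ij}$, we obtain
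$$y_i^*\le1-\frac1K,\qquad (Ay^*)_i\ge y_i^*,\qquad Na_{\max}\ge1,\qquad \frac K{K-1}\le R_0\le K.\tag{3.3}$$
Along the path $x(t)=(1-t)\mathbf 1$ we have $L\le N(K-\log(1-t))$. Hence
$$0\le V(A)\le(K+1)N.\tag{3.4}$$

**Remark 3.3 (Examples).** If all row sums are at least $\lambda>1$, then $(1-1/\lambda)\mathbf 1$ is a subsolution of (3.1), so there is an equilibrium above it. If $R_0>1$ and $v$ is a Perron vector with largest entry 1, the same holds for $(1-1/R_0)v$. Assumption 3.2 therefore covers all networks with bounded row sums, with $R_0$ bounded away from 1 from above, and with a Perron vector whose entries are comparable.

## 4. Results

### 4.1. Preliminaries

On the complete graph with $a_{ij}=\lambda/N$ and $\lambda>1$, the number of infected agents is a birth–death chain, and $N^{-1}\log\mathbb E\tau\to I(\lambda)$; see [4]. For general networks our results depend on two quantities. One is $a_{\max}$, which plays the role of an inverse degree. The other measures connectivity.

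**Definition 4.1.** The *gap* $g(A)$ is the largest $g\in[0,1]$ such that
$$\frac12\sum_{i,j}a_{ij}(s_i-s_j)^2\ge g\sum_i(s_i-\bar s)^2\qquad\text{for all }s\in\mathbb R^N.$$
A sequence of networks is *admissible* if Assumption 3.2 holds with a fixed $K$, and
$$a_{\max}\to0,\qquad a_{\max}\log\frac1{g(A)}\to0.$$

**Remark 4.2 (Graphs).** Suppose that $A$ is $\lambda/d$ times the adjacency matrix of a connected graph, with $\lambda$ fixed and $d\to\infty$. The last condition then reads $g(A)\ge e^{-o(d)}$. Since $g(A)\ge\lambda/(dN^2)$, it holds automatically if $d/\log N\to\infty$. It also holds on the $d$-dimensional hypercube, where $g(A)=2\lambda/d$, and on expanders of any size.

### 4.2. A bound by the CMFA on every network

**Theorem 4.3.** *Let $A$ be any network, and let $R>1$ satisfy $R\ge R_0$. Set*
$$S=I(R)-\frac{(R-1)^2}{8R^3}(R-\bar r),\qquad T_R=2+\frac{5\log(4RN)}{R-1}.$$
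*Then $\mathbb P(\tau\le T_R)\ge e^{-NS-2}$ and $\mathbb E\tau\le e^2\,T_R\,e^{NS}$.*

Take $R=R_0>1$. The theorem shows that, among all undirected networks with a given reproduction number, the complete graph has the largest lifetime exponent. If $R_0\le1$, the choice $R=1+N^{-1/2}$ gives $\mathbb E\tau=O(\sqrt N\log N)$.

### 4.3. Exactness of the NIMFA

**Theorem 4.4.** *For every $K\ge2$ and $\epsilon>0$ there is $c>0$ with the following property. If $A$ satisfies Assumption 3.2, $a_{\max}\le c$ and $g(A)\ge e^{-c/a_{\max}}$, then*
$$\mathbb E\tau\le e^{V(A)+\epsilon N}\qquad\text{and}\qquad\mathbb P(\tau\le T)\le T\,e^{-V(A)+\epsilon N}\quad\text{for all }T>0.$$
*Consequently, along every admissible sequence,*
$$\frac{\log\mathbb E\tau-V(A)}N\to0,\qquad\text{and}\qquad\frac{\log\tau-V(A)}{N}\to0\ \text{ in probability.}$$

The constant $c$ does not depend on $N$. For example, the theorem applies with a fixed $\epsilon$ to arbitrarily large expanders of a fixed large degree.

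## 5. Choosing the right mean-field approximation

The action $V(A)$ is defined by a control problem in $N$ dimensions. The next theorem bounds it in terms of the endemic state and determines when the CMFA may be used instead.

**Theorem 5.1.** *Under Assumption 3.2,*
$$V(A)\ \ge\ \sum_i f(y_i^*)\ \ge\ N\Big(I(R_0)-(R_0-1)\sqrt{R_0-\bar r}\Big).\tag{5.1}$$
*Along an admissible sequence, $N^{-1}\log\mathbb E\tau-I(R_0)\to0$ if and only if $R_0-\bar r\to0$.*

The condition $R_0-\bar r\to0$ says that almost all row sums are close to $R_0$, because
$$(R_0-\bar r)^2\le \frac1N\sum_i(r_i-R_0)^2\le2R_0(R_0-\bar r).$$

### 5.1. Example: Regular graphs

On a $d$-regular graph with rate $\lambda/d$ per edge, $R_0=\bar r=\lambda$ and $y^*=(1-1/\lambda)\mathbf 1$. Theorems 4.4 and 5.1 give the following.

**Corollary 5.2.** *Fix $\lambda>1$. Consider $d$-regular graphs with $d\to\infty$ on which simple random walk has spectral gap at least $e^{-o(d)}$. With infection rate $\lambda/d$ per edge,*
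$$\frac1N\log\mathbb E\tau\to\log\lambda-1+\frac1\lambda,$$
*and $N^{-1}\log\tau$ converges in probability to the same limit. This holds for hypercubes and for all connected regular graphs with $d/\log N\to\infty$.*

The corollary covers the nearest-neighbor rings of [19, Section 6], which fail the spectral condition under which that paper justifies the CMFA.

### 5.2. Example: The gap condition is optimal

Fix $\lambda>1$ and $0<\alpha<I(\lambda)$. Take two groups of $n$ agents, with rate $\lambda/n$ within each group and rate $e^{-\alpha n}/n^2$ between the groups. Assumption 3.2 holds, and $g(A)=2e^{-\alpha n}/n$ for large $n$. Thus $a_{\max}\log(1/g(A))\to\lambda\alpha$, which can be arbitrarily small. By (5.1), $V(A)\ge2nI(\lambda)-o(n)$.

Let $T=e^{\alpha n}$. With probability $e^{-2}$, the graphical construction has no arrow between the groups before time $T$. Apply Theorem 4.3 on successive intervals of length $T_\lambda$. Each isolated group then dies out by time $T$ with probability at least $e^{-n(I(\lambda)-\alpha)-o(n)}$. These three events are independent, so (6.1) below gives
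$$\log\mathbb E\tau\le2nI(\lambda)-\alpha n+o(n).$$
The formula $\log\mathbb E\tau=V(A)+o(N)$ therefore fails for this sequence.

## 6. Proofs of the lifetime estimates

Let $G_t(q)=-\log\mathbb E\,e^{-\langle q,Y(t)\rangle}$. We use two elementary bounds:
$$\mathbb E\tau\le\frac T{\mathbb P(\tau\le T)},\qquad\qquad \mathbb P(\tau\le t+1)\ge e^{-G_t(q)}\ \text{ if }q_i\ge r_i+1\text{ for all }i.\tag{6.1}$$
The first follows from monotonicity and the Markov property. The second holds for any initial law. Indeed, each infected agent $i$ independently recovers within one time unit and sends no arrow during that unit with probability $(1-e^{-1})e^{-r_i}\ge e^{-r_i-1}$.

We also use the *envelope rule*. If $M(t)=\max_a\Phi_t(a)$, then $M'(t)=\partial_t\Phi_t(a)$ for every maximizer $a$, whenever both derivatives exist. In each application, the maximum is locally over a compact set, and $|\partial_t\Phi_t(a)|$ has a locally integrable bound independent of $a$. Hence $M$ is locally absolutely continuous.

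The following lemma is proved in Section 7.

**Lemma 6.1.** *Let $A$ be any network, and let $Y(0)$ have independent coordinates. Set $m(t)=\mathbb EY(t)$. For all $t\ge0$ and $q\ge\mathbf 0$:*

1. *$\partial_tG_t(q)\le H(\nabla G_t(q),q)$.*
2. *$\partial_iG_t(q)\le\dfrac{m_ie^{-q_i}}{1-m_i+m_ie^{-q_i}}$ and $G_t(q)\le-\sum_i\log(1-m_i+m_ie^{-q_i})$, where $m=m(t)$.*
3. *$m(t)\le y(t)$, where $y$ solves (3.1) with $y(0)=m(0)$.*

### 6.1. The universal bound: Proof of Theorem 4.3

We compare $G_t$ with a family of test functions chosen so that $H$ depends on $A$ only through its quadratic form at every contact point.

*Step 1: a deterministic inequality.* We claim that, for all $w\in[0,1)^N$,
$$\sum_if(w_i)+\frac1{R-1}\Big(\langle w,Aw\rangle-\sum_i\frac{w_i^2}{1-w_i}\Big)\le NS.\tag{6.2}$$
Let $w_*=1-1/R$ and $\chi(u)=f(u)+\big(Ru^2-u^2/(1-u)\big)/(R-1)$. Then $\chi(w_*)=I(R)$. With $\ell=1/(1-u)$, we have
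$$\chi'(u)=\frac{u(R-\ell)(\ell+2)}{R-1}=\frac u{w_*}\,\ell(\ell+2)(w_*-u).$$
Since $\ell(\ell+2)\ge3$, integration gives $\chi(u)\le I(R)-\frac12(u-w_*)^2$.

The matrix $B=R\,\mathrm{Id}-A$ is positive semidefinite and has norm at most $2R$. The left side of (6.2) equals $\sum_i\chi(w_i)-\langle w,Bw\rangle/(R-1)$, which is at most
$$NI(R)-\frac1{8R}\Big(4R\|w-w_*\mathbf 1\|^2+2\langle w,Bw\rangle\Big)\le NI(R)-\frac{w_*^2}{8R}\langle\mathbf 1,B\mathbf 1\rangle=NS.$$
This proves (6.2). Taking $w=\mathbf 0$ shows that $S\ge0$.

*Step 2: the comparison.* Let $Z=4RN$, and let $h=h(t)=Z^{-4}e^{(R-1)(t-1)}$ for $t\ge1$. With $\beta(u)=1-e^{-u}$, define
$$k_h(u)=\int_0^u\frac{\beta(v)}{h+\beta(v)}\,dv,\qquad M(t)=\max_{q\ge\mathbf 0}\Big\{G_t(q)-\sum_ik_{h(t)}(q_i)\Big\}.$$
For $t\ge1$, $G_t$ is bounded by $-\log\mathbb P(\tau\le1)$, while $k_h(u)\to\infty$ as $u\to\infty$. So the maximum is attained in a compact set, locally uniformly in $t$.

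At a maximizer $q$, write $x=\nabla G_t(q)$ and $\beta_i=\beta(q_i)$. The first-order condition is $x_i=\beta_i/(h+\beta_i)$. This also holds if $q_i=0$, since then $0\le x_i\le k_h'(0)=0$. Put $w=(1+h)x\in[0,1)^N$. Then
$$\beta_i(1-x_i)=hx_i,\qquad e^{q_i}-1=\frac{hx_i}{1-w_i},\qquad-\partial_hk_h(q_i)=\frac{f(w_i)}{(1+h)^2}.$$
To check the last identity, regard $w_i$ as a function of $q_i$. Both sides vanish at $q_i=0$ and have derivative $\beta_i/(h+\beta_i)^2$. The first two identities give
$$H(x,q)=\frac h{(1+h)^2}\Big(\langle w,Aw\rangle-\sum_i\frac{w_i^2}{1-w_i}\Big).$$
Since $\dot h=(R-1)h$, the envelope rule, Lemma 6.1(1) and (6.2) give $M'\le NS\,\dot h/(1+h)^2$ almost everywhere. Hence $M(t)\le M(1)+NS$.

*Step 3: the endpoints.* All row sums are at most $RN$, so
$$\mathbb P(Y_i(1)=0)\ge\frac{1-e^{-1}}{1+RN}\ge\frac1Z.$$
Lemma 6.1(2) gives $G_1(q)\le\sum_i\min(q_i,\log Z)$. On $[0,\log Z]$ we have $\beta(v)\ge v/Z$. Therefore, with $h=Z^{-4}$,
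$$M(1)\le N\int_0^{\log Z}\frac{h\,dv}{h+\beta(v)}\le\frac N2\int_0^{\log Z}\sqrt{\frac{hZ}v}\,dv\le NZ\sqrt h\le1.$$
At time $t=T_R-1$ we have $h=Z$. For $q_i=r_i+1$, it follows that $\sum_ik_h(q_i)\le N(\bar r+1)/Z\le1$. Thus $G_t(q)\le NS+2$, and (6.1) completes the proof. ∎

### 6.2. The exact exponent: Proof of Theorem 4.4

From now on Assumption 3.2 holds, and we write $V=V(A)$ and $g=g(A)$. To each $x\in[0,\infty)^N$ we associate the vectors
$$z=x\wedge y^*,\qquad s_i=\frac{z_i}{y_i^*},\qquad p_i=\log\frac{1-z_i}{1-y_i^*}.$$
Note that $s_i\ge\min(x_i,1)$, and that $p_i>0$ only if $x_i=z_i$. Since $Az\le Ax$, for $x\in[0,1]^N$ we have
$$H(z,q)\le H(x,q)\qquad\text{if }q\ge\mathbf 0\text{ and }x_i=z_i\text{ whenever }q_i>0.\tag{6.3}$$

The proof uses two convex functions. The first is explicit and strictly dissipative, but in general underestimates $V$. Define
$$U(x)=\sum_i\int_{z_i}^{y_i^*}\log\frac{1-u}{1-y_i^*}\,du,\qquad\mathcal E(s)=\sum_{i,j}a_{ij}(s_i-s_j)^2+\sum_is_i(1-s_i)^2.$$
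The following properties are verified in Appendix A.

**Lemma 6.2.**

1. *$U$ is convex and $C^1$, with $\nabla U(x)=-p$. Also $0\le U(x)\le N(1-\bar s)\log K$ and $U(\mathbf 0)=\sum_if(y_i^*)$.*
2. *$H(z,p)\ge0$ and $H(z,p/2)\ge\mathcal E(s)/(8K^3)$.*
3. *If $0<\gamma\le\bar s\le1-\gamma$, then $\mathcal E(s)\ge\gamma^6gN/2$.*
4. *For every $\beta\in[0,1]^N$, $\ \sum_i\beta_i\big(z_i+(Az)_i\big)\le2K\mathcal E(s)+4K^2\sum_i\beta_iz_i(Az)_i$.*
5. *For $x,x'\in[0,2]^N$, the remainder $\mathcal B(x',x)=U(x')-U(x)+\langle p,x'-x\rangle$ satisfies*
$$32K^2\,\mathcal B(x',x)\ge\sum_{j:\,s_j\le1/2}(x_j'-z_j)^2+\sum_{j:\,s_j>1/2}(z_j-x_j')_+^2.$$

The second function is not explicit, but it captures $V$. Replace each agent by $n$ copies, with rate $a_{ij}/n$ between each copy of $i$ and each copy of $j$. This *blow-up* satisfies Assumption 3.2 with the same $K$. Let $\mathbb P^n_{\mathbf 1}$ be the law of its SIS process started from full infection. Let $\mathbb P^n_*$ be the law when all copies are initially independent, each copy of $i$ being infected with probability $y_i^*$. Write $X_i(t)$ for the infected fraction of the copies of $i$. For $Q\ge K+1$, set
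$$\Psi_t(q)=-\frac1n\log\mathbb E^n_*\,e^{-n\langle q,X(t)\rangle},\qquad J_t(x)=\max_{q\in[0,Q]^N}\{\Psi_t(q)-\langle q,x\rangle\}.$$
The next two lemmas are proved in Section 7.

**Lemma 6.3.** *For all $n\ge1$, $t\ge0$ and $x\ge\mathbf 0$, we have $J_t(x)\le N(1-\bar s)\log K$. If $q$ attains the maximum in $J_t(x)$, then $x_i=z_i$ whenever $q_i>0$, and*
$$\partial_t\Psi_t(q)\le H(z,q)+K^2e^{-Q}N.$$

**Lemma 6.4.** *Let $t_0=K\log(2K^2N)$ and $T>0$.*

1. *For all $n$, $\ \mathbb P^n_{\mathbf 1}(\tau\le t_0+T)\ge2^{-n}\,\mathbb P^n_*(\tau\le T)$.*
2. *There is an $n$ such that $\Psi_t((K+1)\mathbf 1)\ge V-1$ for all $t\le T$.*

In what follows, $\gamma\in(0,1/2)$ is chosen small in terms of $K$ and $\epsilon$. Then $c$ is chosen small in terms of $K$, $\epsilon$ and $\gamma$. By (3.3), $N\ge1/a_{\max}\ge1/c$.

*Proof of the bound on $\mathbb E\tau$.* Take a path $x(t)$ from $\mathbf 1$ to $\mathbf 0$ with action at most $V+1$. By (6.3) and Lemma 6.2,
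$$L(x,\dot x)\ge H(x,p/2)-\langle p/2,\dot x\rangle\ge\frac{\mathcal E(s)}{8K^3}+\frac12\frac d{dt}U(x).$$
Since $U(\mathbf 0)\ge0=U(\mathbf 1)$, (3.4) gives $\int\mathcal E(s)\,dt\le8K^3(K+2)N$. Let $t_2$ be the first time that $\bar s=\gamma$, and let $t_1$ be the last time before $t_2$ that $\bar s=1-\gamma$. By Lemma 6.2(3),
$$\Delta:=t_2-t_1\le\frac{16K^3(K+2)}{\gamma^6g}.$$

Take $n=1$ and set $j(t)=J_t(x(t_1+t))$ for $0\le t\le\Delta$. Lemma 6.3 gives $j(0)\le\gamma N\log K$. By the envelope rule, Lemma 6.3 and (6.3), for almost every $t$,
$$j'(t)=\partial_t\Psi_t(q)-\langle q,\dot x\rangle\le L(x,\dot x)+K^2e^{-Q}N.$$
Also $\sum_ix_i(t_2)\le\gamma N$, so $j(\Delta)\ge\Psi_\Delta((K+1)\mathbf 1)-(K+1)\gamma N$. Letting $Q\to\infty$ yields
$$\Psi_\Delta((K+1)\mathbf 1)\le V+1+2(K+1)\gamma N.$$
Now (6.1) and Lemma 6.4(1) give
$$\mathbb E\tau\le2(t_0+\Delta+1)\,e^{V+1+2(K+1)\gamma N}.$$
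Since $\log(1/g)\le c/a_{\max}\le cN$, this is at most $e^{V+\epsilon N}$ when $\gamma$ and $c$ are small. ∎

For the other bound, we kill the process at the first time $\sigma$ when $|Y|\le\gamma N$. Let
$$\Omega=\{\xi:|\xi|>\gamma N\},\qquad\mu_t(\xi)=\mathbb P(Y(t)=\xi,\ \sigma>t).$$
For $t>0$, $\mu_t$ is positive on all of $\Omega$. Fix the parameters
$$\rho=1-\gamma,\qquad\delta=\frac\gamma{32K^4},\qquad\Gamma=\frac{128K^2}\gamma,\qquad Q=\frac{\delta^2}{4K^2\,\Gamma\,a_{\max}}.\tag{6.4}$$
If $c$ is small, then $Q\ge K+1$. For a probability measure $\nu$ on $\Omega$, let $x(\nu)=\rho^{-1}\mathbb E_\nu\xi\in[0,2]^N$. For $q\in[0,Q]^N$, define
$$\Phi_t(\nu,q)=\rho^2\big(\Psi_t(q)-\langle q,x(\nu)\rangle\big)+\frac{\rho\gamma}2\,U(x(\nu))-D(\nu\|\mu_t).$$

The small multiple of $U$ supplies dissipation, and its convexity forces a maximizing $\nu$ to have small correlations across edges. Dividing the mean by $\rho$ produces a surplus of infections, which absorbs the remaining correlations. The result is the following key lemma, proved in Section 8.

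**Lemma 6.5.** *Let $t>0$, and let $(\nu,q)$ maximize $\Phi_t$. Let $z,s,p$ be associated with $x(\nu)$, and put $v=\rho q+\gamma p/2$. Then $\nu(\xi)$ is proportional to $\mu_t(\xi)e^{-\langle v,\xi\rangle}$, and*
$$\mathbb E_\nu H(\xi,v)\ge\rho^2H(z,q)+\frac{\gamma\,\mathcal E(s)}{32K^3}-e^{-Q}N.$$

*Proof of the bound on $\mathbb P(\tau\le T)$.* Fix $T$, and take $n$ from Lemma 6.4(2). Let $M(t)=\max_{\nu,q}\Phi_t(\nu,q)$. We claim that
$$M(t)\le\gamma N\log K\qquad\text{for all }t\ge0.\tag{6.5}$$

At $t=0$, only the point mass at $\mathbf 1$ has finite relative entropy. Thus $M(0)\le0$, by Lemmas 6.2(1) and 6.3. Relative entropy is jointly lower semicontinuous and the maximum is over a compact set, so $\limsup_{t\downarrow0}M(t)\le0$. Moreover, $M$ is locally Lipschitz on $(0,\infty)$. It therefore suffices to show that $M'(t)\le0$ at every point of differentiability with $M(t)>\gamma N\log K$.

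Take such a $t$ and a maximizer $(\nu,q)$, and write $x=x(\nu)$. Then $q$ attains the maximum in $J_t(x)$. Since $\nu$ is supported on $\Omega$ and $s_i\ge\mathbb E_\nu\xi_i$, we have $\bar s\ge\gamma$. Since $D(\nu\|\mu_t)\ge0$, we also have
$$\gamma N\log K<M(t)\le\rho^2J_t(x)+\frac{\rho\gamma}2U(x)\le N(1-\bar s)\log K.$$
Thus $\bar s\le1-\gamma$, and Lemma 6.2(3) applies.

Killing only removes mass. By the form of $\nu$ and (3.2),
$$-\partial_tD(\nu\|\mu_t)=\frac{\sum_\xi\dot\mu_t(\xi)e^{-\langle v,\xi\rangle}}{\sum_\xi\mu_t(\xi)e^{-\langle v,\xi\rangle}}\le-\mathbb E_\nu H(\xi,v).$$
The envelope rule and Lemmas 6.3 and 6.5 now give
$$M'(t)\le\rho^2\partial_t\Psi_t(q)-\mathbb E_\nu H(\xi,v)\le N\Big(2K^2e^{-Q}-\frac{\gamma^7g}{64K^3}\Big).$$
By (6.4), $Q=c_1/a_{\max}$, where $c_1>0$ depends only on $K$ and $\gamma$. If $c\le c_1/2$, then $e^{-Q}/g\le e^{-c_1/(2c)}$. The right side is therefore negative for small $c$, which proves (6.5).

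Let $k=\lfloor\gamma N\rfloor+1\le2\gamma N$. Apply (6.5) with $q=(K+1)\mathbf 1$, and with $\nu$ the point mass at a configuration $\xi$ with $|\xi|=k$. By the choice of $n$ and (3.4), for $t\le T$,
$$\log\mu_t(\xi)\le\gamma N\log K-\rho^2(V-1)+(K+1)k\le-V+1+5(K+1)\gamma N.$$
The process can leave $\Omega$ only from such a configuration, and it does so at rate $k$. Hence
$$\mathbb P(\tau\le T)\le\mathbb P(\sigma\le T)=k\int_0^T\sum_{|\xi|=k}\mu_t(\xi)\,dt\le TN\Big(\frac e\gamma\Big)^{2\gamma N}e^{-V+1+5(K+1)\gamma N}.$$
This is at most $Te^{-V+\epsilon N}$ when $\gamma$ and $c$ are small. Neither constant depends on $T$ or $n$.

Integrating the tail bound gives $\mathbb E\tau\ge\frac12e^{V-\epsilon N}$. Together with Markov's inequality, the two bounds imply the limits stated in the theorem. ∎

### 6.3. Comparison of the two MFAs: Proof of Theorem 5.1

By (6.3) and Lemma 6.2, every path satisfies $L(x,\dot x)\ge H(x,p)-\langle p,\dot x\rangle\ge\frac d{dt}U(x)$. Thus $V\ge U(\mathbf 0)=\sum_if(y_i^*)$.

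Let $w_*=1-1/R_0$ and $\ell_i=1/(1-y_i^*)=(Ay^*)_i/y_i^*$. By symmetry of $A$,
$$\sum_i\ell_i=\frac12\sum_{i,j}a_{ij}\Big(\frac{y_j^*}{y_i^*}+\frac{y_i^*}{y_j^*}\Big)\ge N\bar r,\qquad\sum_i(y_i^*)^2\ell_i=\langle y^*,Ay^*\rangle\le R_0\|y^*\|^2.$$
Since $\ell_i-R_0=\ell_iR_0(y_i^*-w_*)$, it follows that
$$w_*\sum_i(y_i^*-w_*)^2\le\sum_i\big((y_i^*)^2-w_*^2\big)(\ell_i-R_0)\le w_*^2N(R_0-\bar r).$$
Convexity gives $f(y_i^*)\ge I(R_0)+(R_0-1)(y_i^*-w_*)$. The Cauchy–Schwarz inequality then yields (5.1).

If $R_0-\bar r\to0$, then (5.1) and Theorems 4.3 and 4.4 show that $N^{-1}\log\mathbb E\tau-I(R_0)\to0$. The converse follows from Theorem 4.3 with $R=R_0$, because $R_0$ stays in the interval given by (3.3). ∎

## 7. Properties of $G_t$ and $\Psi_t$: Proofs of Lemmas 6.1, 6.3 and 6.4

We first state the two published results that we use.

*Conditional association* [1, Theorem 1.2 and its directed version in Section 3]. Consider independent bond percolation on a finite directed graph, with a source and a sink. Condition on the absence of an open path from the source to the sink. Then any two increasing events determined by the cluster of the source are non-negatively correlated.

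*Large deviation upper bound* [5, Theorem 1.1]. Consider Markov chains in a fixed Euclidean space, started at a fixed point. Suppose they jump from $x$ to $x+e/n$ at rate $nb_e(x)$, for finitely many vectors $e$ and bounded continuous functions $b_e\ge0$. For a closed set $F$ of paths on a fixed time interval,
$$\limsup_{n\to\infty}\frac1n\log\mathbb P(F)\le-\inf_{x\in F}\int\sup_\theta\Big\{\langle\theta,\dot x\rangle-\sum_eb_e(x)\big(\exp\langle\theta,e\rangle-1\big)\Big\}\,dt.$$
The infimum is over absolutely continuous paths with the given starting point.

*Proof of Lemma 6.1.* Let $\mathbb E^q$ denote expectation under the law of $Y(t)$ tilted by $e^{-\langle q,\xi\rangle}$. We first show that $\mathrm{Cov}^q(\xi_i,\xi_j)\ge0$.

For a large integer $l$, consider directed percolation on $[N]\times\{0,\dots,l\}$. The edge $(i,k)\to(i,k+1)$ is open with probability $1-t/l$. For $j\ne i$, the edge $(j,k)\to(i,k+1)$ is open with probability $a_{ij}t/l$. Join a source to $(i,0)$ with probability $m_i(0)$, and join $(i,l)$ to a sink with probability $1-e^{-q_i}$.

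The sets reached in successive layers form a Markov chain with transition matrix $\mathrm{Id}+(t/l)\mathcal L+O(l^{-2})$. So the last layer converges in law to $Y(t)$. Conditioning on not reaching the sink tilts this layer by $e^{-\langle q,\xi\rangle}$. Conditional association and the limit $l\to\infty$ give the covariance inequality.

By (3.2), $\partial_tG_t(q)=\mathbb E^qH(\xi,q)$, and $\nabla G_t(q)=\mathbb E^q\xi$. Item 1 follows from $\mathbb E^q[(1-\xi_i)\xi_j]\le(1-\mathbb E^q\xi_i)\,\mathbb E^q\xi_j$.

Next, $\partial_i\partial_jG_t=-\mathrm{Cov}^q(\xi_i,\xi_j)\le0$. So $\partial_iG_t(q)$ can only increase when all $q_j$ with $j\ne i$ are set to zero. This is the first bound in Item 2, and integrating it gives the second.

Finally, the case $q=\mathbf 0$ gives $\dot m_i\le(1-m_i)(Am)_i-m_i$. Item 3, which is well known (see [18]), follows by comparison for cooperative systems. ∎

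*Proof of Lemma 6.3.* Apply Lemma 6.1 to the blow-up under $\mathbb P_*^n$. The copies of an agent are exchangeable, and by Item 3 each copy of $i$ is infected with probability at most $y_i^*$. With $w=\nabla\Psi_t(q)$, Items 1 and 2 and (3.3) give
$$\partial_t\Psi_t(q)\le H(w,q),\qquad w_i\le\min(y_i^*,Ke^{-q_i}),\qquad\Psi_t(q)\le-\sum_i\log(1-y_i^*+y_i^*e^{-q_i}).$$
The function $u\mapsto\sup_{b\ge0}\{-\log(1-y_i^*+y_i^*e^{-b})-bu\}$ is convex. It vanishes for $u\ge y_i^*$ and is at most $\log K$ at $u=0$. Its value at $x_i$ is therefore at most $(1-s_i)\log K$, which proves the bound on $J_t$.

Now let $q$ be a maximizer. The first-order conditions give three cases.

- If $q_i=0$, then $w_i\le x_i$, so $w_i\le z_i$.
- If $0<q_i<Q$, then $w_i=x_i=z_i$.
- If $q_i=Q$, then $x_i=z_i\le w_i\le Ke^{-Q}$.

Thus $x_i=z_i\le w_i$ whenever $q_i>0$, and $(Aw)_i\le(Az)_i+K^2e^{-Q}$ for all $i$. Comparing term by term gives $H(w,q)\le H(z,q)+K^2e^{-Q}N$. ∎

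*Proof of Lemma 6.4.* Let $y(t)\ge y^*$ solve (3.1) with $y(0)=\mathbf 1$, and set $u(t)=\max_iy_i(t)/y_i^*-1$. At an index attaining the maximum,
$$\dot y_i\le(1-y_i)(1+u)(Ay^*)_i-y_i=-u(1+u)\,y_i^*(Ay^*)_i\le-\frac{u\,y_i^*}K.$$
Hence $u(t)\le Ke^{-t/K}$. By (3.3), it follows that $1-y_i(t_0)\ge(1-\frac1{2N})(1-y_i^*)$.

In the graphical construction of the blow-up, let $\mathcal Z$ be the set of copies from which an infection path leads from time $t_0$ to time $t_0+T$. This set is independent of the state at time $t_0$. Moreover, $\tau\le t_0+T$ exactly when that state vanishes on $\mathcal Z$. Apply Lemma 6.1(2) and (3), letting $q\to\infty$ on $\mathcal Z$ and taking $q=0$ elsewhere. Writing $(i,k)$ for the $k$th copy of $i$, we obtain
$$\mathbb P_{\mathbf 1}^n(\tau\le t_0+T)\ge\mathbb E\prod_{(i,k)\in\mathcal Z}(1-y_i(t_0))\ge\Big(1-\frac1{2N}\Big)^{nN}\,\mathbb E\prod_{(i,k)\in\mathcal Z}(1-y_i^*).$$
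The last expectation equals $\mathbb P_*^n(\tau\le T)$, and the prefactor is at least $2^{-n}$. This proves Item 1.

For $t\le T$, (6.1) and Item 1 give
$$e^{-n\Psi_t((K+1)\mathbf 1)}\le\mathbb P_*^n(\tau\le T+1)\le2^n\,\mathbb P_{\mathbf 1}^n\big(X(t_0+T+1)=\mathbf 0\big).$$
Keep $A$ and $T$ fixed and let $n\to\infty$. The coordinate $X_i$ jumps up by $1/n$ at rate $n(1-X_i)(AX)_i$, and down by $1/n$ at rate $nX_i$. Extend these rates to $\mathbb R^N$ by projection onto the cube. Apply the large deviation upper bound to the closed set of paths in $[0,1]^N$ that end at $\mathbf 0$. Its integrand is $L$, so the last probability is at most $e^{-nV+o(n)}$. Since $\log2<1$, Item 2 holds for large $n$. ∎

## 8. Correlations at a maximizer: Proof of Lemma 6.5

*Step 1: an entropy inequality.* Write $x=x(\nu)$, and let $\pi$ be the probability measure proportional to $\mu_t(\xi)e^{-\langle v,\xi\rangle}$. Expanding $U$ around $x$ shows that, for every probability measure $\nu'$ on $\Omega$,
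$$\Phi_t(\nu',q)=C+\frac{\rho\gamma}2\,\mathcal B(x(\nu'),x)-D(\nu'\|\pi),$$
where $C$ does not depend on $\nu'$. The value at $\pi$ is at least $C$, and the value at $\nu$ is $C-D(\nu\|\pi)$. By maximality, $\nu=\pi$ and the maximum is $C$. It follows that $D(\nu'\|\nu)\ge\frac\gamma4\mathcal B(x(\nu'),x)$ for every $\nu'$. By Lemma 6.2(5), with $x'=x(\nu')$,
$$\sum_{j:\,s_j\le1/2}(x_j'-z_j)^2+\sum_{j:\,s_j>1/2}(z_j-x_j')_+^2\le\Gamma\,D(\nu'\|\nu).\tag{8.1}$$

*Step 2: the infection rate of one agent.* Fix $i$ with $v_i>0$. Then $q_i>0$ or $p_i>0$, so $x_i=z_i$ by Lemma 6.3 or the definition of $p$. Thus $m_i:=\mathbb E_\nu\xi_i=\rho z_i$. This number lies in $(0,1-1/K]$, because $\nu$ has full support on $\Omega$. We claim that
$$\rho^{-1}\,\mathbb E_\nu[(1-\xi_i)(A\xi)_i]\ge(1-m_i)(Az)_i-\delta\big(z_i+(Az)_i+e^{-Q}\big).\tag{8.2}$$

Let $x^1$ and $x^0$ be the values of $x(\nu')$ when $\nu'$ is $\nu$ conditioned on $\xi_i=1$ and on $\xi_i=0$, respectively. The relative entropies of these two measures with respect to $\nu$ are $\log(1/m_i)$ and $-\log(1-m_i)\le Kz_i$.

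If $s_j\le1/2$, then $x_j=z_j$, and
$$\rho^{-1}\mathbb E_\nu[(1-\xi_i)\xi_j]=(1-m_i)z_j-m_i(x_j^1-z_j).$$
Since $Q\ge1$, we have $m\sqrt{\log(1/m)}\le\sqrt Q\,(m+e^{-Q})$ for all $m\in(0,1)$. This is clear for $m\ge e^{-Q}$, and the left side is increasing on $(0,e^{-Q}]$. Using Cauchy–Schwarz, the bound $\sum_ja_{ij}^2\le Ka_{\max}$, (8.1) and (6.4), we get
$$m_i\sum_{j:\,s_j\le1/2}a_{ij}(x_j^1-z_j)\le m_i\sqrt{Ka_{\max}\Gamma\log(1/m_i)}\le\frac\delta2\big(z_i+e^{-Q}\big).$$

If $s_j>1/2$, we instead write
$$\rho^{-1}\mathbb E_\nu[(1-\xi_i)\xi_j]=(1-m_i)x_j^0\ge(1-m_i)z_j-(z_j-x_j^0)_+.$$
For these $j$ we have $z_j\ge1/(2K)$, so the sum of $a_{ij}^2$ over them is at most $2Ka_{\max}(Az)_i$. By Cauchy–Schwarz, (8.1) and (6.4),
$$\sum_{j:\,s_j>1/2}a_{ij}(z_j-x_j^0)_+\le\sqrt{2K^2a_{\max}\Gamma\,z_i(Az)_i}\le\frac\delta2\big(z_i+(Az)_i\big).$$
Adding the two cases proves (8.2).

*Step 3: summation.* Let $\beta_i=1-e^{-v_i}$. Agents with $v_i=0$ contribute nothing to $H(\cdot,v)$. For the other agents, $m_i=\rho z_i$ and $1-m_i=1-z_i+\gamma z_i$. Hence (8.2) gives
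$$\rho^{-1}\mathbb E_\nu H(\xi,v)\ge H(z,v)+\gamma\sum_i\beta_iz_i(Az)_i-\delta\sum_i\beta_i\big(z_i+(Az)_i\big)-\delta e^{-Q}N.$$
By concavity of $H(z,\cdot)$ and Lemma 6.2(2),
$$H(z,v)\ge\rho H(z,q)+\gamma H(z,p/2)\ge\rho H(z,q)+\frac{\gamma\,\mathcal E(s)}{8K^3}.$$
By Lemma 6.2(4) and the choice of $\delta$,
$$\delta\sum_i\beta_i\big(z_i+(Az)_i\big)\le\frac{\gamma\,\mathcal E(s)}{16K^3}+\gamma\sum_i\beta_iz_i(Az)_i.$$
Combining the last three displays and using $\rho\ge1/2$ proves the lemma. ∎

## 9. Conclusion

The MFAs of the SIS process determine its lifetime on the exponential scale. The CMFA gives an upper bound on every undirected network. The NIMFA gives the exact exponent on admissible networks, and the two exponents agree precisely when the network is asymptotically regular.

Several cases are not covered. The gap condition is optimal for weighted networks, but we do not know whether it can be dropped for connected unweighted graphs whose size is at least exponential in their degree. We also leave open directed networks, networks with a localized endemic state, and population processes with several stable states, such as coordination games.

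## Appendix A. Proof of Lemma 6.2

Write $U(x)=\sum_iu_i(x_i)$ and $\varphi(u)=u(1-u)^2$.

*Item 1.* The function $u_i$ vanishes on $[y_i^*,\infty)$ and has continuous derivative $-p_i$. On $[0,y_i^*)$ it satisfies $u_i''(u)=1/(1-u)\ge1$. Integration gives $u_i(0)=f(y_i^*)\le\log K$. Convexity then gives $u_i(x_i)\le(1-s_i)\log K$.

*Item 2.* By the definition of $p$ and the equilibrium equation,
$$(1-e^{-p_i})(1-z_i)=y_i^*(1-s_i),\qquad(e^{p_i}-1)z_i=y_i^*(1-s_i)\,s_i\,(Ay^*)_i.$$
Using the symmetry of $A$, we obtain
$$H(z,p)=\sum_{i,j}a_{ij}y_i^*y_j^*(1-s_i)(s_j-s_i)=\frac12\sum_{i,j}a_{ij}y_i^*y_j^*(s_i-s_j)^2.$$
Moreover,
$$H(z,p/2)-\frac12H(z,p)=\frac12\sum_i\Big[(1-e^{-p_i/2})^2(1-z_i)(Az)_i+(e^{p_i/2}-1)^2z_i\Big]\ge\frac18\sum_iz_ip_i^2.$$
Since $p_i\ge y_i^*(1-s_i)$ and $y_i^*\ge1/K$, the claim follows.

*Item 3.* Let $\omega^2=N^{-1}\sum_i(s_i-\bar s)^2$. The function $\varphi$ is non-negative and 1-Lipschitz on $[0,1]$, and $\varphi(\bar s)\ge\gamma^3$. Hence $\mathcal E(s)/N\ge2g\omega^2+(\gamma^3-\omega)_+$. If $\omega\ge\gamma^3/2$, the first term is at least $\gamma^6g/2$. Otherwise the second term is.

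*Item 4.* By (3.3), $z_i\le s_i(Ay^*)_i\le\sum_ja_{ij}s_i$. Thus $z_i+(Az)_i\le\sum_ja_{ij}(s_i+s_j)$. Since $u\le\varphi(u)+2u^2$ on $[0,1]$,
$$s_i+s_j\le\varphi(s_i)+\varphi(s_j)+2(s_i-s_j)^2+4s_is_j.$$
Multiply by $\beta_ia_{ij}$ and sum over $i$ and $j$. The first three terms contribute at most $2K\mathcal E(s)$. For the last term, use $s_is_j\le K^2z_iz_j$.

*Item 5.* Let $b_j$ be the contribution of coordinate $j$ to $\mathcal B(x',x)$. Since $u_j$ is convex and $u_j''\ge1$ on $[0,y_j^*)$, we always have $b_j\ge\frac12(z_j-x_j')_+^2$. Suppose now that $s_j\le1/2$ and $x_j'>z_j$. Then $x_j=z_j$ and $y_j^*-z_j\ge1/(2K)\ge(x_j'-z_j)/(4K)$. Therefore
$$b_j\ge\frac12\min(x_j'-z_j,\ y_j^*-z_j)^2\ge\frac{(x_j'-z_j)^2}{32K^2}.$$
Summing over $j$ completes the proof. ∎
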